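\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}

\title{Does the Village Have to Be Gaussian?\\
Polynomial-Time Regression under Self-Selection Bias\\
with an Unknown Covariate Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

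\begin{document}
\maketitle

\begin{abstract}
In linear regression under unknown-index self-selection, we see a covariate vector and the
largest of $k$ noisy linear outcomes, but not which outcome it was. Existing algorithms with
global recovery guarantees, including a recent polynomial-time one, require Gaussian covariates.

We give a polynomial-time algorithm that does not know the covariate distribution. Take any
sub-Gaussian distribution under which one of the outcomes wins with probability at least
$\alpha/k$ at every point, and perturb it by Gaussian noise of arbitrarily small constant
variance. Then $k$ bounded and pairwise separated regressors in $d$ dimensions can be estimated to
accuracy $\eps$ in time $\poly(d,k,1/\alpha,1/\eps)$. The regressors may be linearly dependent, and
the outcome noises may have unknown correlations. The perturbation serves only to make the
distribution non-degenerate, and non-degeneracy cannot be dropped: on the Boolean cube, statistical
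query algorithms need complexity $d^{\Omega(\log k)}$ on instances that polynomially many samples
identify. The same method learns mixtures of $k$ separated linear regressions in polynomial time
when both the covariate distribution and the noise distributions are unknown.

Both algorithms estimate moment tensors of order $\log k$ without Hermite polynomials, through a
sequence of least-squares problems of polynomial size, each of which corrects the approximation
error of the previous one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the village of Roy \cite{Roy51}, where each person hunts or fishes, whichever pays them
more. An analyst is handed the tax records. They list some features and an income for every
villager, but no occupation. The analyst wants one linear model per trade, predicting what a person
would earn in it. Each recorded income is the larger of two numbers and nothing says which, so
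least squares does not apply.

The literature offers efficient algorithms for this task, even when there are many trades. They all
ask that the features of a random villager form a Gaussian vector. The records look nothing like
that: ages are skewed, heights are bimodal, and boat ownership depends on both. So the analyst asks:
\begin{center}
\emph{Can we learn what makes a good fisher without knowing how the villagers are distributed?}
\end{center}

\paragraph{Outcome self-selection.}
In the basic model there are unknown regressors $w_1,\dots,w_k\in\R^d$, and we observe independent
pairs $(x,y)$ with
\begin{equation}\label{eq:basic}
y=\max_{j\in[k]}\{\ip{w_j}{x}+\xi_j\},\qquad \xi\sim\mc N(0,I_k).
\end{equation}
In the \emph{known-index} setting we are also told the maximizing $j$. In the
\emph{unknown-index} setting, which is our subject, we are not.

\paragraph{Applications and prior work.}
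Selection of this kind arises in labor economics \cite{Roy51,Hec79}, in markets where the quantity
traded is the smaller of supply and demand \cite{FJ72}, and in auctions \cite{AH02}.
Cherapanamjeri, Daskalakis, Ilyas and Zampetakis \cite{CDIZ23} began its algorithmic study. They
solved the known-index problem in polynomial time for arbitrary bounded, well-conditioned
covariates, under a \emph{survival} assumption: at every $x$, each outcome wins with probability at
least $\alpha/k$. For the unknown-index problem they took $x\sim\mc N(0,I_d)$, and they noted that
even their identifiability proof depends on this choice. Their running time was exponential in $k$.
It was improved in \cite{GM24,KMZ26}, and Zhou \cite{Zho26} recently made it polynomial.

All four unknown-index algorithms use Gaussianity from their first step, to find the span of the
regressors or to form Hermite moments. Yet in the applications above the covariate distribution is
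not under the analyst's control, and neither ordinary regression nor the known-index problem
requires a model for it.

\subsection{Our results}

Throughout the introduction, the regressors have norm at most $B$ and pairwise distance at least
$\Delta$. We treat $B$, $\Delta$ and the sub-Gaussian norm of $x$ as constants on which the degree
of a polynomial may depend, as \cite{GM24,Zho26} do for $B$ and $\Delta$. Our main result is that a
survival assumption suffices for the unknown-index problem too, on any slightly perturbed
sub-Gaussian design.

\begin{inftheorem}[Unknown-Index Estimation -- Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth}]
Let $x_0$ have any unknown sub-Gaussian distribution such that, in model \eqref{eq:basic}, one fixed
outcome wins with probability at least $\alpha/k$ at every point of its support. Let
$x=x_0+\tau g$, where $g$ is standard Gaussian and $\tau>0$ is any sufficiently small constant. Then
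from samples $(x,y)$ we can estimate all regressors to accuracy $\eps$ in time
$\poly(d,k,1/\alpha,1/\eps)$.
\end{inftheorem}

The formal theorem also allows unknown intercepts and unknown correlations among the noises. It
replaces the perturbation by a condition we call \emph{thickness}: no polynomial of degree
$O(\log k)$ nearly vanishes on the distribution. Our second result shows that thickness cannot be
dropped, and that the obstacle is computational.

\begin{inftheorem}[Degenerate Covariates -- Theorem~\ref{thm:lb}]
For $x$ uniform on $\{\pm1\}^d$ there are instances that satisfy all the other hypotheses of
Theorem~\ref{thm:main} and are identified by $\poly(k)\log d$ samples, but that require
statistical query complexity $d^{\Omega(\log k)}$.
\end{inftheorem}

The method also applies when the observed outcome is chosen at random. No survival assumption is
needed there, and the noise need not be Gaussian.

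\begin{inftheorem}[Mixtures of Linear Regressions -- Theorem~\ref{thm:mlr}]
Suppose $x$ has an unknown thick sub-Gaussian distribution, and each of $k$ components has its own
unknown sub-Gaussian noise and weight at least $p_{\min}$. Then the regressors and weights can be
estimated to accuracy $\eps$ in time $\poly(d,1/p_{\min},1/\eps)$.
\end{inftheorem}

To our knowledge these are the first polynomial-time algorithms, for either model, that handle an
unknown covariate distribution without a rank condition on the regressors. For self-selection we
know of none even with such a condition.

Our self-selection theorem does have a limitation. It needs an overlap condition
(Assumption~\ref{as:overlap}), which follows from survival but fails for Gaussian covariates unless
the signal is weak. So it does not subsume \cite{Zho26}, which handles Gaussian covariates with any
constant signal strength. We do not know whether the condition can be removed for unknown
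distributions.

\subsection{Our Techniques}

Write $\ell_j(x)=\ip{w_j}{x}$. The tensors $T_n=\frac1k\sum_jw_j^{\otimes n}$ of order
$n=O(\log k)$ determine the regressors. We estimate them without writing them down.

\paragraph{From maxima to power sums.}
Far in its upper tail, the density of $y$ given $x$ is nearly a sum of $k$ Gaussian densities,
because two outcomes are rarely large together. We construct functions $\psi_n$, supported in that
tail and polynomially bounded, for which $\E[\psi_n(y)\mid x]\approx\frac1k\sum_j\ell_j(x)^n$, up to
scaling. Estimating $T_n$ is now a polynomial regression problem. Solved directly, it takes time
$d^{O(\log k)}$.

\paragraph{Why Gaussianity mattered.}
The tensors $w_j^{\otimes a}$ span at most $k$ dimensions, and knowing this span for one $a$ confines
the next one to a space of polynomial dimension. Liu and Li \cite{LL22} and Diakonikolas and Kane
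\cite{DK24} exploit this one degree at a time. With Gaussian covariates, Hermite polynomials give
unbiased estimates of the projection of $T_n$ onto any subspace, so a slightly wrong subspace does
no lasting harm. With an unknown distribution we must use regression, and a slightly wrong subspace
biases the fit. An error $\eta$ in the features becomes an error of about $\eta$ in the tensors.
Extracting new features then costs a root of that error, since there is no spectral gap. After a
few rounds nothing is left.

\paragraph{Self-correction.}
Suppose we have known features, linear combinations $g_a$ of which approximate $\ell_j^a$ to within
$\eta$. The residuals $\ell_jg_{a-1}-g_a$ are small, and they also lie in a \emph{known} space of
polynomial dimension. A Newton step for the power series $1/(1-\ell_jt)$ then shows that products
of boundedly many features approximate $\ell_j^a$ to within about $\eta^4$. Regression on these
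products gains a fourth power, and extracting new features loses only a cube root. So the same
$\eta$ serves in every round.

\paragraph{Low-rank polynomials on sub-Gaussian inputs.}
Features are extracted using the Frobenius norm, but must be accurate on the data. In general a unit
tensor of order $a$ can take typical values as large as $d^{\Omega(a)}$. We show that this does not
happen for tensors in the span of $k$ rank-one tensors, under any sub-Gaussian distribution. The
proof writes their values through commuting matrices, chooses a norm in which a Gaussian combination
of these matrices is small, and applies Talagrand's comparison theorem.

\subsection{Related Work}

\paragraph{Self-selection and max-affine regression.}
For Gaussian covariates, Gaitonde and Mossel \cite{GM24} obtained polynomial sample complexity under
general sub-Gaussian noise, and Kalavasis, Mehrotra and Zhou \cite{KMZ26} proved local convergence
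of stochastic gradient descent. The algorithm of \cite{Zho26} runs in time
$(dk/\eps)^{\poly(B/\Delta)}$. It recovers intercepts and allows a known common noise correlation,
including the perfectly correlated case of max-affine regression \cite{GPGR22}, which we do not
cover. The observation that the upper tail of $y$ behaves like a mixture is central to
\cite{Zho26}, where it is applied to Hermite moments of $x$. We apply it conditionally on $x$ and
extrapolate out of the tail, in the spirit of \cite{DKTZ21}. These works assume that no regressor
has a large projection on another. We need only that they are far apart. For a single truncated
regression, Gaussianity was recently removed in \cite{KMKC26}.

\paragraph{Mixtures of linear regressions.}
Regressing powers of $y$ on monomials of $x$ is the idea of Chaganty and Liang \cite{CL13}. They use
degrees up to three and need linearly independent regressors. So does \cite{SJA16}, which also needs
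the covariate density. Without a rank condition, a line of work for Gaussian covariates
\cite{LL18,CLS20,DK20} led to polynomial-time density estimation at constant noise level
\cite{DK24}. List-decodable regression \cite{KKK19,RY20} allows some non-Gaussian covariates, in time
$d^{\poly(k)}$.

\paragraph{Tools.}
Passing from Hankel matrices to multiplication operators is standard in the learning of automata
and hidden Markov models \cite{BBB00,HKZ12}, and our last step is simultaneous diagonalization
\cite{LRA93}. Newton iteration for power series is classical \cite{Kun74}. The use of Talagrand's
theorem to carry polynomial bounds from Gaussian to sub-Gaussian vectors follows Diakonikolas,
Hopkins, Pensia and Tiegel \cite{DHPT25}, who used it for sum-of-squares certificates.

\section{Model and Main Results}\label{sec:model}

\noindent\textbf{Notation.}
We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and
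$\|Z\|_p=(\E|Z|^p)^{1/p}$ for a random variable $Z$. We call $Z$ \emph{$K$-sub-Gaussian} if
$\E e^{Z^2/K^2}\le2$; it need not be centered. This implies $\|Z\|_p\le CK\sqrt p$,
$\E e^{\theta Z}\le2e^{\theta^2K^2/4}$ and $\P(|Z|>t)\le2e^{-t^2/K^2}$. A vector is $K$-sub-Gaussian
if its inner product with every unit vector is. For a polynomial $q$ of degree at most $n$, we let
$q^{[n]}$ be the symmetric tensor such that $q(x)-\ip{q^{[n]}}{x^{\otimes n}}$ has degree less than
$n$. The letter $C$ and the notation $O(\cdot)$ hide absolute constants unless we say otherwise. We
count real arithmetic operations, allowing exponentials, Gaussian sampling and symmetric
eigendecomposition. Algorithms are given $k$ and the numerical bounds in the assumptions.

\subsection{Regressors and Covariates}

Both of our models are built from $k\ge2$ latent variables
\[
u_j=\ip{w_j}{x}+\zeta_j,\qquad j\in[k].
\]
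The vector $\zeta$ is independent of $x$. Its coordinates are $K$-sub-Gaussian, with $K\ge1$, and its
joint law is arbitrary and unknown. It may contain intercepts, and we do not estimate it.

\begin{assumption}[Separation]\label{as:sep}
For some $B\ge1\ge\Delta>0$, we have $\|w_j\|\le B$ and $\|w_i-w_j\|\ge\Delta$ for all $i\ne j$.
\end{assumption}

\noindent This is implied by the separability assumption of \cite{CDIZ23}. We set
\begin{equation}\label{eq:MN}
M=\lceil60(B/\Delta)^2\log(4k)\rceil,\qquad N=2M+1.
\end{equation}

\begin{assumption}[Covariates]\label{as:cov}
The vector $x$ is $K$-sub-Gaussian. It is also \emph{$\kappa$-thick} for some $\kappa\in(0,1]$: for
every $n\le N$ and every polynomial $q$ of degree at most $n$,
\[
\|q(x)\|_2\ge\kappa\sqrt{n!}\,\|q^{[n]}\|_F .
\]
\end{assumption}

\noindent For $n=1$ this is the usual condition $\mathrm{Cov}(x)\succeq\kappa^2I$. Our running times
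are polynomial in $1/\kappa$. The next lemma is proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:thick}
\emph{(i)} If $x=x_0+\tau g$, where $x_0$ is arbitrary, $g\sim\mc N(0,I_d)$ is independent of $x_0$
and $\tau\le1$, then $x$ is $\tau^N$-thick.
\emph{(ii)} If $x$ has independent coordinates with finite moments and densities at most $A\ge1$,
then $x$ is $(12A\sqrt N)^{-N}$-thick.
\end{lemma}

For constant $B,\Delta,\tau,A$, case (i) gives $1/\kappa=\poly(k)$ and case (ii) gives
$1/\kappa=k^{O(\log\log k)}$. Case (i) includes mixtures of any number of Gaussians with covariances
at least $\tau^2I$.

\subsection{Unknown-Index Setting}

\begin{definition}[Self-Selection]\label{def:ss}
A sample is a pair $(x,y)$ with $y=\max_j(u_j+\xi_j)$. Here $\xi\sim\mc N(0,\Sigma)$ is independent
of $(x,\zeta)$. The matrix $\Sigma$ is unknown, with $\Sigma_{jj}=1$ and $\Sigma_{ij}\le1-\gamma$ for
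$i\ne j$, where $\gamma\in(0,1]$.
\end{definition}

Model \eqref{eq:basic} is the case $\zeta=0$, $\Sigma=I$, $\gamma=1$. The next assumption says that
the $u_j$ rarely exceed a common linear baseline by much more than $R_0$. The baseline is unknown.
The absolute constant $c_0>0$ is small and is fixed in Section~\ref{sec:center}.

\begin{assumption}[Overlap]\label{as:overlap}
There are $R_0\ge0$ and $v^*\in\R^d$ with $\|v^*\|\le B$ such that for all $j\in[k]$ and $\theta\ge0$,
\[
\E\exp\big(\theta(u_j-\ip{v^*}{x})\big)\le\exp\big(\theta R_0+c_0\gamma^2\theta^2\big).
\]
\end{assumption}

\begin{theorem}[Unknown-Index Estimation]\label{thm:main}
In the model of Definition~\ref{def:ss}, under Assumptions~\ref{as:sep}, \ref{as:cov} and
\ref{as:overlap}, there is an algorithm that, given $\eps\in(0,1)$, outputs
$\wh w_1,\dots,\wh w_k$ such that with probability at least $0.99$, after reordering,
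$\|\wh w_j-w_j\|\le\eps$ for all $j$. Its sample size and running time are at most
\[
\Big(\frac{d\,k\,e^{R_0^2}}{\kappa\,\eps}\Big)^{C(B,K,\Delta,\gamma)}.
\]
\end{theorem}

\begin{corollary}[Perturbed Designs]\label{cor:smooth}
Consider model \eqref{eq:basic} under Assumption~\ref{as:sep}. Let $x_0$ be $K$-sub-Gaussian, and
suppose there is an index $j_0$ that attains the maximum with probability at least $\alpha/k$ at
every covariate in the support of $x_0$. Let $x=x_0+\tau g$, with $g\sim\mc N(0,I_d)$ independent and
$0<\tau\le\sqrt{c_0/2}/B$. Then the guarantee of Theorem~\ref{thm:main} holds with sample size and
time $(dk/(\alpha\eps))^{C(B,K,\Delta,\tau)}$.
\end{corollary}

\noindent The corollary is derived in Appendix~\ref{app:model}. For the lower bound, a
\emph{statistical query} of tolerance $t$ is a function $h(x,y)\in[-1,1]$, and it is answered by any
number within $t$ of $\E h(x,y)$ \cite{Kea98}.

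\begin{theorem}[Lower Bound without Thickness]\label{thm:lb}
There is $c>0$ such that for every sufficiently large power of two $k$ and every $d\ge k$, there is a
family of instances of \eqref{eq:basic}, with $x$ uniform on $\{\pm1\}^d$, such that:
\begin{enumerate}
\item[(i)] $\|w_j\|=1$, $|\ip{w_i}{w_j}|\le0.9$ for $i\ne j$, and $|\ip{w_j}{x}|\le\sqrt{2\log_2k}$;
\item[(ii)] $k^{O(1)}\log d$ samples identify the instance with probability $0.99$;
\item[(iii)] any algorithm that makes $n_q$ statistical queries of tolerance $t$ and, on every
instance, estimates the regressors to accuracy $1/2$ with probability $2/3$, has
$n_q/t^2\ge d^{\,c\log k}$.
\end{enumerate}
\end{theorem}

By (i), these instances satisfy Assumptions~\ref{as:sep} and \ref{as:overlap} with constant
$B,\Delta$ and $e^{R_0^2}=\poly(k)$. Only thickness fails, since $x_1^2-1=0$. After a small constant
perturbation of the design, Theorem~\ref{thm:main} solves them in polynomial time.

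\subsection{Mixture Setting}

\begin{definition}[Mixture of Linear Regressions]\label{def:mlr}
A sample is a pair $(x,y)$ with $y=u_J$. The index $J$ is independent of $(x,\zeta)$, and
$\P(J=j)=p_j\ge p_{\min}$.
\end{definition}

\begin{theorem}[Mixture Estimation]\label{thm:mlr}
In the model of Definition~\ref{def:mlr}, under Assumptions~\ref{as:sep} and \ref{as:cov}, there is an
algorithm that with probability at least $0.99$ estimates every $w_j$ and $p_j$ to accuracy
$\eps\in(0,1)$, up to reordering. Its sample size and running time are at most
\[
\Big(\frac{d}{p_{\min}\,\kappa\,\eps}\Big)^{O(1)}\cdot k^{O((B/\Delta)^2\log(2BK))}.
\]
\end{theorem}

\section{Parameter Estimation from Power Sums}\label{sec:core}

Theorems~\ref{thm:main} and \ref{thm:mlr} both reduce to the following statement. In this section
the regressors and covariates are rescaled, and $\ell_j(x)=\ip{w_j}{x}$.

\begin{theorem}[Power-Sum Regression]\label{thm:core}
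There is an absolute constant $C_*$ for which the following holds. Let $k\ge2$,
$\Delta_0,\eps\in(0,1]$, $K_0,V\ge1$, and let $M\ge15\log(4k)/\Delta_0^2$ be an integer. Let $N=2M+1$
and $\Lambda\ge\max\{d,(2K_0)^N\}$. Let $w_1,\dots,w_k\in\R^d$ have norm at most $1$ and pairwise
distance at least $\Delta_0$, and let $p_1,\dots,p_k\ge1/\Lambda$ sum to $1$. Suppose we can draw
independent copies of $(x,Z_0,\dots,Z_N)$ such that:
\begin{enumerate}
\item[(a)] $\sqrt N\,x$ is $K_0$-sub-Gaussian;
\item[(b)] $\|q^{[n]}\|_F\le\Lambda\|q(x)\|_2$ for all $n\le N$ and all $q$ of degree at most $n$;
\item[(c)] $\|Z_n\|_4\le V$ and $\|\E[Z_n\mid x]-P_n(x)\|_2\le(\eps/\Lambda)^{C_*}$ for all $n\le N$,
where
\[
P_n=\sum_{j=1}^kp_j\sum_{a=0}^nc_{j,n,a}\,\ell_j^a
\]
for unknown coefficients with $c_{j,n,n}=1$ and $|c_{j,n,a}|\le\Lambda$.
\end{enumerate}
Then Algorithm~\ref{alg:main} uses $(\Lambda V/\eps)^{O(1)}$ samples and time, and with probability
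at least $0.999$ it estimates every $w_j$ and $p_j$ to accuracy $\eps$, up to reordering.
\end{theorem}

\begin{algorithm}[t]
\caption{Self-Correcting Power-Sum Regression}\label{alg:main}
\begin{algorithmic}[1]
\State $\Phi\gets\{1,x_1,\dots,x_d\}$
\For{$m=1,\dots,M-1$}
\State for each $n\le2m+3$, regress $Z_n$ on products of members of $\Phi$, using fresh samples
\Comment{Lemma~\ref{lem:regress}}
\State from the fitted polynomials, form Hankel matrices of order $m+1$
\Comment{Lemma~\ref{lem:hankel}}
\State compress them to $\wh A(\cdot)$ and $\wh\pi$, and rebuild $\Phi$ from these
\Comment{Lemma~\ref{lem:compress}}
\EndFor
\State diagonalize $\wh A(g)$ for a Gaussian $g$ and read off the parameters
\Comment{Section~\ref{sec:coreproof}}
\end{algorithmic}
\end{algorithm}

Note that $N\ge65$ and $\Lambda\ge2^N\ge\max\{k,N,1/\Delta_0\}$. Thus $C^N\le\Lambda^{O(1)}$. We use the
notation
\[
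\pi=(\sqrt{p_j})_{j\in[k]},\qquad D(x)=\mathrm{diag}(\ell_1(x),\dots,\ell_k(x)),\qquad
T_n=P_n^{[n]}=\sum_jp_jw_j^{\otimes n}.
\]
Let $\Gamma_m$ be the $k\times k$ matrix with entries $\sqrt{p_ip_j}\sum_{a=0}^m\ip{w_i}{w_j}^a$, so
that for $c\in\R^k$,
\begin{equation}\label{eq:gamma}
c^\top\Gamma_mc=\sum_{a=0}^m\Big\|\sum_jc_j\sqrt{p_j}\,w_j^{\otimes a}\Big\|_F^2 .
\end{equation}
We rely on three published results. In the first two, $g\sim\mc N(0,I_d)$.

\begin{fact}[{\cite[Theorem 4.1.1]{Tro15}}]\label{fact:tropp}
If $r\times r$ matrices $E_1,\dots,E_d$ satisfy $\sum_iE_i^\top E_i\preceq I$ and
$\sum_iE_iE_i^\top\preceq I$, then $\E\|\sum_ig_iE_i\|\le\sqrt{2\log(2r)}$.
\end{fact}

\begin{fact}[Talagrand's comparison theorem \cite{Tal14}; see {\cite[Theorem 4.1]{LMPV17}}]\label{fact:tal}
Let $x$ be $K$-sub-Gaussian and let $\mc T$ be a subset of the unit ball that contains $0$. For every
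$s\ge0$, with probability at least $1-2e^{-s^2}$,
\[
\sup_{t\in\mc T}|\ip tx|\le CK\Big(\E\sup_{t\in\mc T}\ip tg+s\Big).
\]
\end{fact}

\begin{fact}[{\cite[Section 2.2]{NJLS09}}]\label{fact:sgd}
Let $f(\theta)=\E F(\theta,\omega)$ with $F(\cdot,\omega)$ convex and differentiable. Suppose
$\E\|\nabla F(\theta,\omega)\|^2\le L^2$ for every $\theta$ in a ball of radius $r$. Then $n$ steps of
projected stochastic gradient descent give an average iterate whose expected value of $f$ exceeds the
minimum over the ball by $O(rL/\sqrt n)$.
\end{fact}

\subsection{Low-Rank Polynomials on Sub-Gaussian Inputs}

All our pointwise bounds are in terms of one function $\rho$, which is used only in the analysis. Let
$\mc S_a=\mathrm{span}\{w_j^{\otimes a}:j\in[k]\}$, with $\mc S_0=\R$.

\begin{lemma}\label{lem:rho}
There is a function $\rho:\R^d\to[1,\infty)$ with $\|\rho(x)^N\|_4\le\Lambda^{O(1)}$ such that for every
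$x\in\R^d$ we have $\max_j|\ell_j(x)|\le\rho(x)$, $\|x\|\le\sqrt d\,\rho(x)$, and
\begin{equation}\label{eq:lowrank}
|\ip T{x^{\otimes a}}|\le\Lambda\,\rho(x)^a\,\|T\|_F\qquad\text{for all }a\le M\text{ and }T\in\mc S_a.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mc S=\bigoplus_{a=0}^M\mc S_a$, with the Frobenius inner product. Its dimension is at most
$(M+1)k\le\Lambda^2$. For $i\in[d]$, contraction with the basis vector $e_i$ maps $w_j^{\otimes a}$ to
$w_{j,i}w_j^{\otimes(a-1)}$. Declaring it to be zero on $\mc S_0$, we obtain commuting operators $C_i$
on $\mc S$ with $\sum_i\|C_iT\|_F^2\le\|T\|_F^2$. Their adjoints $E_i$ also commute, and by duality
\begin{equation}\label{eq:row}
\Big\|\sum_iE_iT^{(i)}\Big\|_F^2\le\sum_i\|T^{(i)}\|_F^2\qquad\text{for all }T^{(1)},\dots,T^{(d)}\in\mc S.
\end{equation}
For a word $I=(i_1,\dots,i_a)$ put $E_I=E_{i_1}\cdots E_{i_a}$. This is zero if $a>M$. For $a\le M$,
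the vector $E_I1$ is the orthogonal projection of $e_{i_1}\otimes\dots\otimes e_{i_a}$ onto $\mc S_a$,
where $1\in\mc S_0$. Define a second Hilbert norm on $\mc S$ by
\[
\|T\|_\star^2=\sum_I\|E_IT\|_F^2,
\]
where the sum is over all words, including the empty one. Then $\|T\|_F\le\|T\|_\star$, and
$\|1\|_\star^2=\sum_a\dim\mc S_a\le\Lambda^2$. Dropping the empty word gives the first inequality
below. Commutativity and \eqref{eq:row} give the second:
\[
\sum_i\|E_iT\|_\star^2\le\|T\|_\star^2,\qquad
\Big\|\sum_iE_iT^{(i)}\Big\|_\star^2=\sum_I\Big\|\sum_iE_iE_IT^{(i)}\Big\|_F^2\le\sum_i\|T^{(i)}\|_\star^2 .
\]
In a $\star$-orthonormal basis these are the two hypotheses of Fact~\ref{fact:tropp}. Write
$E(x)=\sum_ix_iE_i$, and let $\|E(x)\|_\star$ be its operator norm with respect to $\star$. Then
$\E\|E(g)\|_\star\le C\sqrt N$. Also $\|E(x)\|_\star=\sup_{t\in\mc T_0}\ip tx$, where $\mc T_0$ consists
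of the vectors $(\ip{T'}{E_iT}_\star)_{i\in[d]}$ with $\|T\|_\star,\|T'\|_\star\le1$. By the first
inequality, $\mc T_0$ lies in the unit ball.

Let $\mc T$ be the union of $\mc T_0$, the set $\{\pm w_j\}$, and the ball of radius $d^{-1/2}$. Set
$\rho(x)=\max\{1,\sup_{t\in\mc T}\ip tx\}$. The first two pointwise bounds are immediate. For
$T\in\mc S_a$,
\[
|\ip T{x^{\otimes a}}|=|\ip T{E(x)^a1}|\le\|T\|_F\,\|E(x)\|_\star^a\,\|1\|_\star,
\]
which gives \eqref{eq:lowrank}. Finally, $\E\sup_{t\in\mc T}\ip tg\le C\sqrt N$. So by (a) and
Fact~\ref{fact:tal}, $\rho(x)\le CK_0(1+s/\sqrt N)$ with probability at least $1-2e^{-s^2}$. Hence
$\|\rho(x)\|_{4N}\le CK_0$ and $\|\rho(x)^N\|_4\le(CK_0)^N\le\Lambda^{O(1)}$.
\end{proof}

\subsection{Self-Correction}

Fix $\eta\in(0,1]$, to be chosen in \eqref{eq:eta}. The state of the algorithm is the following
object.

\begin{definition}[Dictionary]
A \emph{dictionary of order $m\ge1$} is a list $\Phi$ of at most $\Lambda^3$ homogeneous polynomials.
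It contains $1,x_1,\dots,x_d$, and each member has a known degree and can be evaluated in time
$\Lambda^{O(1)}$. We require:
\begin{enumerate}
\item[(i)] $|\phi(x)|\le\Lambda\rho(x)^{\deg\phi}$ for all $\phi\in\Phi$ and all $x$;
\item[(ii)] for all $j\in[k]$ and $1\le a\le m$, some linear combination $f_{j,a}$ of the members of
degree $a$, with coefficients of $\ell_1$-norm at most $\Lambda$, satisfies
$|f_{j,a}(x)-\ell_j(x)^a|\le\eta\rho(x)^a$ for all $x$.
\end{enumerate}
\end{definition}

The algorithm knows $\Phi$ but not the $f_{j,a}$. We put $f_{j,0}=1$. The list $\{1,x_1,\dots,x_d\}$ is
a dictionary of order $1$. Given $\Phi$, let $\Psi_n(x)$ be the vector of all products of $23$ members
of $\Phi$, repetitions allowed, whose degrees sum to at most $n$. Shorter products are included,
because $1\in\Phi$. The dimension of $\Psi_n$ is $\Lambda^{O(1)}$, and
$\|\Psi_n(x)\|\le\Lambda^{O(1)}\rho(x)^n$.

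\begin{lemma}\label{lem:amplify}
There is an absolute constant $C_1$ such that, for every dictionary of order $m\le M-1$ and every
$n\le2m+3$, some $\theta^*$ with $\|\theta^*\|\le\Lambda^{C_1}$ satisfies
\[
|\ip{\theta^*}{\Psi_n(x)}-P_n(x)|\le\Lambda^{C_1}\eta^4\rho(x)^N\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Fix $j$ and write $\ell=\ell_j$. Since $n\le5m$, each $a\le n$ is a sum of five integers in
$\{0,\dots,m\}$. Let $g_a$ be the product of the five corresponding polynomials $f_{j,\cdot}$. Then
$g_0=1$ and $|g_a-\ell^a|\le((1+\eta)^5-1)\rho^a\le31\eta\rho^a$. The residuals
$r_a=\ell g_{a-1}-g_a$ therefore satisfy $|r_a|\le62\eta\rho^a$.

Work with power series in $t$, modulo $t^{n+1}$. Put $\mathsf G=\sum_{a=0}^ng_at^a$ and
$\mathsf R=\sum_{a=1}^nr_at^a$. Then $(1-\ell t)\mathsf G=1-\mathsf R$, and so
\begin{equation}\label{eq:newton}
\mathsf G\,(1+\mathsf R+\mathsf R^2+\mathsf R^3)=\frac1{1-\ell t}-\frac{\mathsf R^4}{1-\ell t}.
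\end{equation}
Let $h_{j,a}$ be the coefficient of $t^a$ on the left. The right side shows that $\ell^a-h_{j,a}$ is a
sum of $\binom a4$ terms of the form $r_{a_1}r_{a_2}r_{a_3}r_{a_4}\ell^{a-a_1-a_2-a_3-a_4}$. Hence
\[
|h_{j,a}-\ell^a|\le N^4(62\eta)^4\rho^a .
\]
The left side shows that $h_{j,a}$ is a sum of $O(N^3)$ products of one $g_b$ and at most three
residuals. Each $g_b$ is a combination of products of five members of $\Phi$, with coefficients of
$\ell_1$-norm at most $\Lambda^5$. Each $r_b$ is a combination of products of six members, with
coefficients of $\ell_1$-norm at most $2\Lambda^6$. So $h_{j,a}$ is a combination of products of
$5+3\cdot6=23$ members of total degree $a$, with coefficients of $\ell_1$-norm $\Lambda^{O(1)}$. Let
$\theta^*$ be the coefficient vector of $\sum_jp_j\sum_{a\le n}c_{j,n,a}h_{j,a}$.
\end{proof}

\begin{lemma}\label{lem:regress}
Suppose $(\eps/\Lambda)^{C_*}\le\eta^4$. Given a dictionary of order $m\le M-1$ and $n\le2m+3$, we can
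compute, with $(\Lambda V/\eta)^{O(1)}$ samples and time, a polynomial $\wh P_n=\ip{\wh\theta}{\Psi_n}$
such that with probability at least $1-1/\Lambda$,
\[
\|\wh P_n^{[n]}-T_n\|_F\le\Lambda^{O(1)}\eta^4 .
\]
\end{lemma}

\begin{proof}
Minimize $\E(\ip\theta{\Psi_n(x)}-Z_n)^2$ over $\|\theta\|\le\Lambda^{C_1}$. By Lemma~\ref{lem:rho} and
Cauchy--Schwarz, the stochastic gradients have second moment at most $\Lambda^{O(1)}V^2$. By
Fact~\ref{fact:sgd} and Markov's inequality, we can find $\wh\theta$ with excess loss at most $\eta^8$,
with the stated cost and probability. Up to an additive constant, the loss equals
$\|\ip\theta{\Psi_n(x)}-\E[Z_n\mid x]\|_2^2$. Comparing with $\theta^*$ and using (c) twice gives
$\|\wh P_n(x)-P_n(x)\|_2\le\Lambda^{O(1)}\eta^4$. Now apply (b) to $\wh P_n-P_n$, which has degree at
most $n$.
\end{proof}

\subsection{From Fitted Polynomials to a New Dictionary}

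The tensor $\wh T_n=\wh P_n^{[n]}$ is too large to store. We can, however, evaluate it on any product
of vectors with $2^n\le\Lambda$ evaluations of $\wh P_n$, by the polarization identity
\[
n!\,\ip{\wh T_n}{z_1\otimes\dots\otimes z_n}=\sum_{I\subseteq[n]}(-1)^{n-|I|}\,\wh P_n\Big(\sum_{l\in I}z_l\Big).
\]
Fix an order $m\le M$ and let $S=\lceil\eta^{-8}\rceil$. For each $a\in\{0,\dots,m\}$ and $s\in[S]$, let
$\mc Z_{a,s}$ be the tensor product of $a$ fresh standard Gaussian vectors, with $\mc Z_{0,s}=1$. Let
$X$ be the $k\times(m+1)S$ matrix with entries
\[
X_{j,(a,s)}=\sqrt{p_j/S}\,\ip{w_j^{\otimes a}}{\mc Z_{a,s}} .
\]
The \emph{Hankel matrices of order $m$} are $H_0=X^\top X$ and $H_i=X^\top D(e_i)X$ for $i\in[d]$. Their
entries in position $((a,s),(b,t))$ are
\[
\tfrac1S\ip{T_{a+b}}{\mc Z_{a,s}\otimes\mc Z_{b,t}}\qquad\text{and}\qquad
\tfrac1S\ip{T_{a+b+1}}{\mc Z_{a,s}\otimes e_i\otimes\mc Z_{b,t}},
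\]
respectively. Define the symmetric matrices $\wh H_0,\dots,\wh H_d$ by using $\wh T$ in place of $T$ off
the diagonal, and zero on the diagonal.

\begin{lemma}\label{lem:hankel}
There is an absolute constant $C_2$ such that, if the bound of Lemma~\ref{lem:regress} holds for all
$n\le2m+1$, then with probability at least $1-1/\Lambda$,
\begin{equation}\label{eq:hankel}
\|XX^\top-\Gamma_m\|\le\delta\quad\text{and}\quad\max_{0\le i\le d}\|\wh H_i-H_i\|\le\delta,
\qquad\text{where }\delta=\Lambda^{C_2}\eta^4 .
\end{equation}
\end{lemma}

\begin{proof}
The columns of $X$ are independent, and $\E XX^\top=\Gamma_m$. By Jensen's inequality each column
satisfies $\E\|X_{(a,s)}\|^4\le3^a/S^2$. So $\E\|XX^\top-\Gamma_m\|_F^2\le(m+1)3^m/S$. Since
$\|D(e_i)\|\le1$, the same quantity bounds the expected sum of squares of the diagonal of each $H_i$.

An off-diagonal entry involves two independent probes. For a product $\mc Z$ of independent standard
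Gaussian vectors and any fixed tensor $T$, we have $\E\ip T{\mc Z}^2=\|T\|_F^2$. Contraction with $e_i$
does not increase the Frobenius norm. Therefore
\[
\E\|\wh H_i-H_i\|_F^2\le(m+1)^2\max_n\|\wh T_n-T_n\|_F^2+(m+1)3^m/S\le\Lambda^{O(1)}\eta^8 .
\]
Markov's inequality and a union bound over $d+2$ matrices finish the proof.
\end{proof}

The constants $C_1$ and $C_2$ depend neither on $m$ nor on $\eta$. We now choose
\begin{equation}\label{eq:eta}
\eta=\eps\Lambda^{-C_2-10},\qquad C_*=4(C_2+10),\qquad\lambda=\frac{\eta^2}{2\Lambda^6},\qquad
\sigma=\frac\eta{\Lambda^2}.
\end{equation}
With these choices $(\eps/\Lambda)^{C_*}\le\eta^4$, $\Lambda\sqrt{2\lambda}=\sigma$, and
\begin{equation}\label{eq:gain}
4d\,\delta/\lambda\le8\Lambda^{C_2+7}\eta^2\le\sigma .
\end{equation}
Inequality \eqref{eq:gain} is where the fourth power in Lemma~\ref{lem:amplify} is needed.

Let $\Theta$ be the diagonal matrix of the eigenvalues of $\wh H_0$ that are at least $\lambda$, and let
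the columns of $U$ be corresponding orthonormal eigenvectors. Let $\iota$ be the unit vector with
entries $S^{-1/2}$ at the indices $(0,s)$ and zero elsewhere, so that $X\iota=\pi$. The algorithm
computes
\[
W=U\Theta^{-1/2},\qquad\wh A(x)=\sum_{i=1}^dx_i\,W^\top\wh H_iW,\qquad\wh\pi=W^\top\wh H_0\,\iota,\qquad
\phi_a(x)=\wh A(x)^a\,\wh\pi .
\]

\begin{lemma}\label{lem:compress}
Assume \eqref{eq:hankel}. Then $W$ has $r\le k$ columns, and there is a $k\times r$ matrix $O$ with
orthonormal columns such that
\begin{gather}
\|\wh A(x)-O^\top D(x)O\|\le\sigma\|x\|/\sqrt d\quad\text{for all }x,\qquad\|\wh\pi-O^\top\pi\|\le\sigma,
\label{eq:ops}\\
c^\top\Gamma_mc\le2\lambda\quad\text{for every unit vector $c$ with }O^\top c=0.\label{eq:null}
\end{gather}
Moreover, $1,x_1,\dots,x_d$ and the coordinates of $\phi_1,\dots,\phi_m$ form a dictionary of order $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:gain}, $\delta\le\lambda/4$. Since $H_0$ has rank at most $k$, Weyl's inequality gives
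$r\le k$. Put $Y=XW$. As $W^\top\wh H_0W=I$ and $\|W\|^2\le1/\lambda$, we have
$\|Y^\top Y-I\|\le\delta/\lambda$. Let $O=Y(Y^\top Y)^{-1/2}$. Then $\|Y-O\|\le\delta/\lambda$. Using
$\|D(x)\|\le\|x\|$,
\[
\|\wh A(x)-Y^\top D(x)Y\|\le\sqrt d\,\|x\|\,\delta/\lambda,\qquad
\|Y^\top D(x)Y-O^\top D(x)O\|\le3\|x\|\,\delta/\lambda .
\]
Also $\|\wh\pi-Y^\top\pi\|\le\delta/\sqrt\lambda$, so $\|\wh\pi-O^\top\pi\|\le2\delta/\lambda$. Now
\eqref{eq:ops} follows from \eqref{eq:gain}.

If $c$ is a unit vector with $O^\top c=0$, then $c^\top XU=0$. Hence
$\|X^\top c\|^2\le\|X(I-UU^\top)\|^2\le\lambda+\delta$. With \eqref{eq:hankel} this gives
\eqref{eq:null}.

It remains to check the dictionary. Fix $x$, and write $Q=OO^\top$ and $\pi_a=D(x)^a\pi$, so that
$\|\pi_a\|\le\rho^a$. For $c$ as above and $a\le m$, we have $\ip c{\pi_a}=\ip T{x^{\otimes a}}$ with
$T=\sum_jc_j\sqrt{p_j}w_j^{\otimes a}\in\mc S_a$. By \eqref{eq:gamma} and \eqref{eq:null},
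$\|T\|_F\le\sqrt{2\lambda}$. So \eqref{eq:lowrank} yields
\[
\|(I-Q)\pi_a\|\le\Lambda\sqrt{2\lambda}\,\rho^a=\sigma\rho^a .
\]
The error $\omega_a=\phi_a-O^\top\pi_a$ satisfies $\|\omega_0\|\le\sigma$ and
\[
\omega_a=\wh A\,\omega_{a-1}+(\wh A-O^\top DO)\,O^\top\pi_{a-1}-O^\top D\,(I-Q)\,\pi_{a-1}.
\]
Here $\|D\|\le\rho$, $\|\wh A-O^\top DO\|\le\sigma\rho$ and $\|\wh A\|\le2\rho$. Thus
$\|\omega_a\|\le2\rho\|\omega_{a-1}\|+2\sigma\rho^a$, and by induction
$\|\omega_a\|\le(3\cdot2^a-2)\sigma\rho^a$. Consequently
\[
\|O\phi_a-\pi_a\|\le\|\omega_a\|+\|(I-Q)\pi_a\|\le3\cdot2^a\sigma\rho^a\le\eta\rho^a/\Lambda .
\]
In particular $\|\phi_a\|\le2\rho^a$, which gives property (i). The $j$-th coordinate of $\pi_a$ is
$\sqrt{p_j}\,\ell_j^a$. So $f_{j,a}=(O\phi_a)_j/\sqrt{p_j}$ is within $\eta\rho^a$ of $\ell_j^a$, and its
coefficients have $\ell_1$-norm at most $\sqrt{k/p_j}\le\Lambda$. This is property (ii). The list has
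at most $1+d+mk\le\Lambda^3$ members. They are evaluated from $\wh A$ and $\wh\pi$ alone, without
reference to earlier dictionaries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}\label{sec:coreproof}

Separation enters through the following bound, proved in Appendix~\ref{app:gram}.

\begin{lemma}\label{lem:gram}
$\Gamma_M\succeq\Lambda^{-2}I$.
\end{lemma}

Lemmas~\ref{lem:regress}, \ref{lem:hankel} and \ref{lem:compress} turn a dictionary of order $m$ into
one of order $m+1$, with the same $\eta$, at cost $(\Lambda V/\eps)^{O(1)}$. After $M-1$ rounds,
\eqref{eq:ops} and \eqref{eq:null} hold with $m=M$. Since $2\lambda<\Lambda^{-2}$, Lemma~\ref{lem:gram}
and \eqref{eq:null} force $r=k$. So $O$ is an orthogonal matrix.

Draw $g\sim\mc N(0,I_d)$. For $i\ne j$, the variable $\ell_i(g)-\ell_j(g)$ is Gaussian with standard
deviation at least $1/\Lambda$. So with probability at least $1-2/\Lambda$, the numbers $\ell_j(g)$ are
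pairwise $\Lambda^{-4}$ apart and $\|g\|\le\Lambda\sqrt d$. In that case
$\|\wh A(g)-O^\top D(g)O\|\le\eta$. By the Davis--Kahan theorem, the unit eigenvectors
$\wh o_1,\dots,\wh o_k$ of $\wh A(g)$ are within $C\Lambda^4\eta$ of the rows $o_1,\dots,o_k$ of $O$, up
to order and signs. We output
\[
\wh w_j=\big(\wh o_j^\top\wh A(e_i)\,\wh o_j\big)_{i\in[d]},\qquad\wh p_j=\ip{\wh o_j}{\wh\pi}^2 .
\]
We have $o_j^\top O^\top D(e_i)O\,o_j=w_{j,i}$ and $\ip{o_j}{O^\top\pi}^2=p_j$. So by \eqref{eq:ops},
both errors are at most $\Lambda^6\eta\le\eps$. The total failure probability is at most
$(M(N+2)+2)/\Lambda\le0.001$. \qed

\section{Parameter Estimation for Mixtures and Self-Selection}\label{sec:apps}

We return to the notation of Section~\ref{sec:model}. Section~\ref{sec:rescale} checks the hypotheses
of Theorem~\ref{thm:core} that are common to both models and proves Theorem~\ref{thm:mlr}. The rest of
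the section constructs the responses $Z_n$ for self-selection.

\subsection{Rescaling and Proof of Theorem~\ref{thm:mlr}}\label{sec:rescale}

Fix $v$ with $\|v\|\le B$ and put $u_j'=u_j-\ip vx$. This variable is $3BK$-sub-Gaussian. We apply
Theorem~\ref{thm:core} with regressors $(w_j-v)/(2B)$, covariates $\tilde x=2Bx/\sqrt N$, and
\begin{equation}\label{eq:Lambda}
\Delta_0=\frac\Delta{2B},\qquad K_0=2BK,\qquad\Lambda=\frac{d\,(CBK)^N}{\kappa\,p_{\min}},
\end{equation}
where $C$ is large. The value of $M$ in \eqref{eq:MN} is admissible, and (a) is immediate. For (b),
thickness and $N^n/n!\le e^N$ give
\[
\|q(\tilde x)\|_2\ge\kappa\sqrt{n!}\,(2B/\sqrt N)^n\|q^{[n]}\|_F\ge\kappa e^{-N/2}\|q^{[n]}\|_F .
\]
Since $u_j'/\sqrt N=\ell_j(\tilde x)+\zeta_j/\sqrt N$, the polynomial
\begin{equation}\label{eq:Pn}
P_n(\tilde x)=\E\Big[\sum_jp_j\big(u_j'/\sqrt N\big)^n\;\Big|\;x\Big]
\end{equation}
has the form required in (c), with $c_{j,n,a}=\binom na\E(\zeta_j/\sqrt N)^{n-a}$. The sub-Gaussian
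moment bound gives $|c_{j,n,a}|\le\Lambda$ and
\begin{equation}\label{eq:mom}
\big\|(u_j'/\sqrt N)^n\big\|_4\le\Lambda\qquad\text{for all }n\le N.
\end{equation}

For a mixture, take $v=0$ and $Z_n=(y/\sqrt N)^n$. Then $\E[Z_n\mid x]=P_n(\tilde x)$ exactly, and
$\|Z_n\|_4\le\Lambda$. Theorem~\ref{thm:core} with accuracy $\eps/(2B)$ proves
Theorem~\ref{thm:mlr}. \qed

\subsection{Removing the Selection Bias}

For self-selection we take $p_j=p_{\min}=1/k$. The next lemma converts one observation of a maximum
into a nearly unbiased estimate of a power sum.

\begin{lemma}\label{lem:filter}
There is an absolute constant $C_3\ge1$ for which the following holds. Let $N\ge1$, $0\le n\le N$ and
$R\ge\sqrt N$. There is a function $\psi_n:\R\to\R$, independent of $\Sigma$ and computable in time
$\poly(R/\gamma)$, with $|\psi_n|\le e^{C_3R^2/\gamma^2}$, such that for every fixed
$u\in(-\infty,R]^k$,
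\[
\Big|\E\,\psi_n\big(\max_j(u_j+\xi_j)\big)-\frac1k\sum_j\Big(\frac{u_j}{\sqrt N}\Big)^n\Big|
\le2ke^{-R^2}+\frac1k\sum_{j:\,u_j<-R}\Big|\frac{u_j}{\sqrt N}\Big|^n .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard normal density. Put $t_*=432R/\gamma$, $h=1/(4R)$ and
$L=\lceil12t_*R\rceil$.

\emph{Construction.} For $|z|<1$ define
\[
s(z)=\frac1h\log\frac1{1-z},\qquad
F(z)=\frac{s(z)}z\Big(\frac{s(z)}{\sqrt N}\Big)^n\exp\Big(\frac{s(z)^2}2+t_*s(z)\Big).
\]
All Taylor coefficients of $F$ are nonnegative. We have $s(0.6)\le4R$ and
$(4R/\sqrt N)^n\le e^{4R\sqrt N}\le e^{4R^2}$. Therefore
$F(0.6)\le e^{16R^2+4t_*R}\le e^{6t_*R}$. Let $F_L$ be the Taylor polynomial of $F$ of degree $L$, and
define $\nu_0,\dots,\nu_L$ by
\[
\sum_{r=0}^L\nu_r(1-z)^r=(-1)^nF_L(z).
\]
Expanding $z^l=(1-(1-z))^l$ shows that
$\sum_r|\nu_r|\le F_L(2)\le(10/3)^LF(0.6)\le e^{21t_*R}$. Let $\nu(t)=\nu_r$ for
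$t\in[t_*+rh,t_*+(r+1)h)$, and $\nu(t)=0$ elsewhere. Its support lies in $[t_*,5t_*]$. Set
$\psi_n=\nu/(k\varphi)$. Then $|\psi_n|\le e^{16t_*^2}$, which is the claimed bound.

\emph{One Gaussian.} For a real number $b$ put $z=1-e^{hb}$. When $|z|<1$ we have $s(z)=-b$. Since
$\varphi(t-b)=\varphi(t)e^{tb-b^2/2}$,
\[
k\int\psi_n(t)\varphi(t-b)\,dt=e^{-b^2/2}\int\nu(t)e^{tb}\,dt
=e^{-b^2/2+t_*b}\,\frac z{s(z)}\,(-1)^nF_L(z).
\]
With $F$ in place of $F_L$, the right side would be exactly $(b/\sqrt N)^n$. If $|b|\le R$, then
$|z|\le0.3$, $0<z/s(z)\le1$ and $|F(z)-F_L(z)|\le2^{-L}F(0.6)$. The error is then at most
$e^{7t_*R}2^{-L}\le e^{-R^2}$. If $b<-R$, then $0<z<1$ and $0\le F_L(z)\le F(z)$. The error is then at
most $|b/\sqrt N|^n$.

\emph{The maximum.} Ties have probability zero, so the maximum has density
\[
p(t)=\sum_j\varphi(t-u_j)\,\P\big(\xi_l\le t-u_l\text{ for all }l\ne j\bigm|\xi_j=t-u_j\big).
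\]
Let $t\ge t_*$ and $t_0=t-R$, so that every $t-u_l$ is at least $t_0$. Fix $l\ne j$ and write
$\varrho=\Sigma_{jl}$. Given $\xi_j=a$, we have $\xi_l\sim\mc N(\varrho a,1-\varrho^2)$. For $a\ge t_0$,
Chernoff's bound with parameter $t_0/2$ gives
\[
\varphi(a)\,\P(\xi_l>t_0\mid\xi_j=a)
\le\exp\Big(-\frac{a^2}2+\frac{\varrho at_0}2+\frac{(1-\varrho^2)t_0^2}8-\frac{t_0^2}2\Big)
\le\exp\Big(-\frac{t_0^2}2-\frac{\gamma t_0^2}4\Big).
\]
The last step uses that the exponent decreases in $a$ for $a\ge t_0$, and that
$1-\varrho^2\le2(1-\varrho)$. By a union bound,
$|p(t)-\sum_j\varphi(t-u_j)|\le k^2e^{-t_0^2/2-\gamma t_0^2/4}$. On the support of $\nu$ we have
$t^2/2-t_0^2/2\le5t_*R$ and $t_0\ge t_*/2$. Also $\sqrt{2\pi}\int|\nu|\le e^{21t_*R}$. Hence
\[
\int|\psi_n(t)|\,\Big|p(t)-\sum_j\varphi(t-u_j)\Big|\,dt\le k\,e^{26t_*R-\gamma t_*^2/16}
=k\,e^{-t_*R}\le k\,e^{-R^2}.
\]
Applying the one-Gaussian estimate with $b=u_j$ for each $j$ completes the proof.
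\end{proof}

\subsection{Finding a Baseline}\label{sec:center}

Lemma~\ref{lem:filter} needs the outcomes to be bounded above, so we first subtract a linear function
that plays the role of $v^*$. We fix the constant in Assumption~\ref{as:overlap} as
$c_0=1/(128C_3)$. In the rest of this section, $O(\cdot)$ may depend on $B$, $K$ and $\gamma$.

\begin{lemma}\label{lem:center}
Let $R\ge\max\{1,2R_0\}$. With $(dke^{R^2})^{O(1)}$ samples and time we can find $v$ with $\|v\|\le B$
such that, with probability at least $0.999$ over the choice of $v$,
\[
\P\big(\max_ju_j-\ip vx>R\big)\le2k^2e^{-8C_3R^2/\gamma^2}.
\]
\end{lemma}

\begin{proof}
Let $\theta=R/(4c_0\gamma^2)$, and consider the convex function $f(v)=\E e^{\theta(y-\ip vx)}$ on the
ball of radius $B$. By Cauchy--Schwarz and sub-Gaussianity, its stochastic gradients have second
moment at most
\[
\theta^2\big(\E\|x\|^4\big)^{1/2}\Big(\sum_j\E e^{4\theta(u_j+\xi_j-\ip vx)}\Big)^{1/2}\le dk\,e^{O(R^2)}.
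\]
So Fact~\ref{fact:sgd} finds $v$ with $f(v)\le f(v^*)+1$, with the stated cost and probability.
Bounding the maximum by a sum, Assumption~\ref{as:overlap} gives
$f(v^*)\le ke^{\theta^2/2}e^{\theta R_0+c_0\gamma^2\theta^2}$, and this bound is at least $1$. On the other
hand, $f(v)\ge e^{\theta^2/2}\,\E e^{\theta(u_j-\ip vx)}$ for each $j$. The factors $e^{\theta^2/2}$
cancel, and Markov's inequality gives
\[
\P(u_j-\ip vx>R)\le2k\,e^{-\theta R/2+c_0\gamma^2\theta^2}=2k\,e^{-R^2/(16c_0\gamma^2)}.
\]
Take a union bound over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\Lambda$ from \eqref{eq:Lambda} with $p_{\min}=1/k$. Let $\eps'=\eps/(2B)$ and
\[
R^2=\max\big\{4R_0^2,\ N,\ 36B^2K^2(C_*+3)\log(\Lambda/\eps')\big\}.
\]
Obtain $v$ from Lemma~\ref{lem:center} and condition on its success. On fresh samples put
$Z_n=\psi_n(y-\ip vx)$. Note that $y-\ip vx=\max_j(u_j'+\xi_j)$, and that
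$|Z_n|\le V:=e^{C_3R^2/\gamma^2}$.

By Section~\ref{sec:rescale}, only the bias bound in (c) remains. Let $\mc E$ be the event that
$\max_ju_j'>R$. Outside $\mc E$, apply Lemma~\ref{lem:filter} conditionally on $(x,\zeta)$. On $\mc E$,
bound $Z_n$ and the power sum separately. By \eqref{eq:Pn}, conditional Jensen, H\"older's inequality
and \eqref{eq:mom},
\[
\|\E[Z_n\mid x]-P_n(\tilde x)\|_2\le2ke^{-R^2}+V\,\P(\mc E)^{1/2}+\Lambda\,\P(\mc E)^{1/4}
+\Lambda\max_j\P(u_j'<-R)^{1/4}.
\]
Lemma~\ref{lem:center} bounds $\P(\mc E)$, and $\P(u_j'<-R)\le2e^{-R^2/(9B^2K^2)}$. So the right side is
at most
\[
\Lambda^3e^{-R^2/(36B^2K^2)}\le(\eps'/\Lambda)^{C_*}.
\]
Theorem~\ref{thm:core} now estimates each $(w_j-v)/(2B)$ to accuracy $\eps'$, and hence each $w_j$ to
accuracy $\eps$. The total cost is $(\Lambda e^{R^2}/\eps)^{O(1)}$. Since
$N=O((B/\Delta)^2\log k)$, this is the bound claimed. \qed

\section{A Lower Bound for Degenerate Covariates}\label{sec:lb}

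We prove Theorem~\ref{thm:lb} by hiding a linear code in a few coordinates. Part (iii) is an
orthogonality argument in the style of \cite{Szo09}.

\paragraph{The instances.}
Let $s=2\log_2k$. Choose a linear code $\mc C\subseteq\mathbb F_2^s$ of dimension $s/2$ such that every
nonzero word of $\mc C$ and of its dual $\mc C^\perp$ has weight in $[s/20,19s/20]$. A random subspace
works for large $s$. Indeed, at most $2\cdot2^{0.29s}$ words have a forbidden weight, and each nonzero
word lies in $\mc C$, or in $\mc C^\perp$, with probability at most $2^{-s/2}$.

Choose a prime $q$ with $d/(2s)\le q\le d/s$, so that $q\ge s$, and identify $[s]\times\mathbb F_q$ with
a subset of $[d]$. For each polynomial $a$ over $\mathbb F_q$ of degree less than $\lceil s/20\rceil$,
let $A=\{(i,a(i)):i\in[s]\}$. This gives a family $\mc F$ of at least $q^{s/20}\ge d^{s/40}$ sets, any
two of which share fewer than $s/20$ elements. The instance $A$ has one regressor for each
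$c\in\mc C$. It is supported on $A$, with value $(-1)^{c_i}/\sqrt s$ at the coordinate $(i,a(i))$. Part
(i) follows from the weight condition. Regressors from different instances have inner product below
$1/20$, so they are at distance greater than $1$.

Let $p_A(y\mid x)$ be the conditional density of $y$. Its average over $x$ is a density $p_0(y)$ that
does not depend on $A$. Flipping the signs of $x$ on $A$ according to a codeword permutes the
outcomes, and so leaves $p_A$ unchanged. Writing $\chi_I(x)=\prod_{i\in I}x_i$, we conclude that
\begin{equation}\label{eq:fourier}
p_A(y\mid x)=p_0(y)+\sum_{I\in\mc I_A}\wh p_I(y)\chi_I(x),\qquad|\wh p_I(y)|\le p_0(y),
\end{equation}
where $\mc I_A$ consists of the $k-1$ subsets of $A$ that correspond to nonzero words of $\mc C^\perp$.
These subsets have size at least $s/20$. Hence the collections $\mc I_A$, for $A\in\mc F$, are pairwise
disjoint.

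\paragraph{Proof of (ii).}
Fix a nonzero dual word, let $n$ be its weight, and let $I_A\in\mc I_A$ be the corresponding set.
Apply Lemma~\ref{lem:filter} with $N=s$, $R=2\sqrt s$ and $\gamma=1$. For each regressor $w$ of
instance $A$, we have $\E[(\ip wx/\sqrt s)^n\chi_{I_A}(x)]=n!/s^n\ge e^{-s}$. So under instance $A$,
\[
\E[\psi_n(y)\chi_{I_A}(x)]\ge e^{-s}-2ke^{-4s}\ge e^{-s}/2 .
\]
Under any other instance this expectation is zero, by \eqref{eq:fourier}. Since $|\psi_n|\le k^{O(1)}$,
Hoeffding's inequality and a union bound over at most $d^s$ sets prove (ii).

\paragraph{Proof of (iii).}
Let $\E_0$ be the expectation when $x$ is uniform and $y\sim p_0$ is independent of $x$. For a query
$h$, let $\wh h_I(y)$ be the Fourier coefficients of $h(\cdot,y)$. By \eqref{eq:fourier},
Cauchy--Schwarz, disjointness and Parseval's identity,
\[
\sum_{A\in\mc F}(\E_Ah-\E_0h)^2\le\sum_{A\in\mc F}k\sum_{I\in\mc I_A}\E_0\,\wh h_I(y)^2\le k .
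\]
So $\E_0h$ is a valid answer for all but $k/t^2$ instances. Let the oracle give this answer whenever
it is valid. For each setting of the algorithm's random choices, the output is then the same on all
but $n_qk/t^2$ instances, and one output is correct for at most one instance. Averaging gives
$\frac23|\mc F|\le n_qk/t^2+1$. As $|\mc F|\ge d^{s/40}$ and $k\le d$, part (iii) follows. \qed

\appendix

\section{Missing Proofs from Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
(i) Condition on $x_0$. As a polynomial in $g$, the function $q(x_0+\tau g)$ has degree at most $n$ and
top tensor $\tau^nq^{[n]}$. Its component of degree $n$ in the Hermite expansion has squared norm
$n!\,\tau^{2n}\|q^{[n]}\|_F^2$. This is a lower bound on $\E[q(x)^2\mid x_0]$.

(ii) A monic univariate polynomial of degree $a\ge1$ has absolute value at most $r^a$ only on a set of
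length at most $4r$ \cite{Pol28}. Take $r=1/(8A)$. Under any marginal of $x$, such a polynomial then has
second moment at least $\frac12(8A)^{-2a}\ge(12A)^{-2a}$. Expand $q$ in products of the monic orthogonal
polynomials of the marginals. For a multi-index $\beta$ with $|\beta|=n$, the coefficient in this
expansion equals the coefficient $q_\beta$ of $x^\beta$. Hence
\[
\E q(x)^2\ge(12A)^{-2n}\sum_{|\beta|=n}q_\beta^2\ge(12A)^{-2n}\|q^{[n]}\|_F^2 .
\]
Finally, $n!\le N^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $b=\ip{w_j-w_{j_0}}{x_0}$, and suppose $b>0$. If $j_0$ wins at $x_0$, then $\xi_{j_0}-\xi_j\ge b$,
which has probability at most $e^{-b^2/4}$. So $b\le R_0:=2\sqrt{\log(k/\alpha)}$ on the support of
$x_0$. With $v^*=w_{j_0}$ we get
\[
\E e^{\theta\ip{w_j-v^*}{x}}\le e^{\theta R_0+2\tau^2B^2\theta^2}\le e^{\theta R_0+c_0\theta^2},
\]
which is Assumption~\ref{as:overlap}. The vector $x$ is $(K+2)$-sub-Gaussian, and it is $\tau^N$-thick by
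Lemma~\ref{lem:thick}. Apply Theorem~\ref{thm:main}, noting that $e^{R_0^2}=(k/\alpha)^4$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:core}}\label{app:gram}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Let $\beta=2\log(4k)/\Delta_0^2$, so that $M\ge e^2\beta$. The matrix with entries
$e^{-\beta\|w_i-w_j\|^2/2}$ has unit diagonal and off-diagonal entries at most $1/(4k)$. So its
eigenvalues are at least $3/4$. Multiply it on both sides by
$\mathrm{diag}(e^{\beta\|w_j\|^2/2})\succeq I$. This gives
\[
\sum_{a\ge0}\frac{\beta^a}{a!}G_a\succeq\frac34I,\qquad\text{where }G_a=\big(\ip{w_i}{w_j}^a\big)_{i,j}\succeq0 .
\]
For $a>M$ we have $\beta^a/a!\le(e\beta/a)^a\le e^{-a}$, and $\|G_a\|\le k$. These terms therefore have
total norm at most $ke^{-M}\le1/4$. For $a\le M$ we use $\beta^a/a!\le e^\beta$. Thus
$\sum_{a\le M}G_a\succeq\frac12e^{-\beta}I\succeq\Lambda^{-1}I$. Multiplying on both sides by
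$\mathrm{diag}(\sqrt{p_j})$ proves the lemma.
\end{proof}

\end{document}
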